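\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tl}{\mathsf{TL}}
\newcommand{\atl}{\mathsf{aTL}}
\newcommand{\uatl}{\mathsf{uaTL}}
\newcommand{\A}{\mathsf A}
\newcommand{\Ah}{\widehat{\mathsf A}}
\newcommand{\B}{\mathsf B}
\newcommand{\J}{\mathsf J}
\newcommand{\Jh}{\widehat{\mathsf J}}
\newcommand{\W}{\mathsf W}
\newcommand{\Ls}{\mathsf L}
\newcommand{\Sh}{\widehat S}
\newcommand{\Fb}{\boldsymbol F}
\newcommand{\Fbb}{\boldsymbol{\bar F}}
\newcommand{\Tb}{\boldsymbol T}
\newcommand{\up}{\mathsf u}
\newcommand{\dn}{\mathsf d}
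\newcommand{\xs}{\mathsf x}
\newcommand{\id}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Blocks of the affine Temperley--Lieb algebras\\ and their indecomposable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classification of the finite-dimensional indecomposable modules over the affine Temperley--Lieb algebra $\atl_n(\beta)$ is a long-standing problem. In this paper, we determine the category of finite-dimensional complex modules for all $n$ and all $\beta$. Each block is governed by a curve singularity, traced out by the eigenvalues of the two braid transfer matrices and of the full rotation. We prove that the block is Morita equivalent to the endomorphism ring of a sum of coordinate rings of subcurves, and we present this ring by a quiver with relations. Writing $\beta=-q-q^{-1}$ and $\ell$ for the order of $q^2$, we deduce that $\atl_n(\beta)$ is tame if $n<\ell$ or $(\ell,n)\in\{(1,1),(1,2),(2,3)\}$, and wild otherwise. In every tame case, and so for every $n$ when $q$ is not a root of unity, we list all the indecomposable modules. They are either standard modules whose twist is replaced by a Jordan block, or the strings and bands that Gelfand and Ponomarev found for the Lorentz group. We also describe the blocks of the uncoiled affine algebras.
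\end{abstract}

\tableofcontents

\section{Introduction}

The Temperley--Lieb algebra $\tl_n(\beta)$ records how non-crossing curves drawn in a rectangle connect $2n$ nodes. Since its appearance in statistical mechanics~\cite{TL71} and in the theory of subfactors~\cite{J83}, it has become one of the best understood diagram algebras. Over the complex numbers it has finitely many indecomposable modules, and a complete list is given in~\cite{BRSA18}.\medskip

Drawing the curves on a cylinder produces the affine Temperley--Lieb algebra $\atl_n(\beta)$, which acts on periodic spin chains and loop models~\cite{PS90,MS93}. Its simple modules were studied by Green~\cite{G98} and fully classified by Graham and Lehrer~\cite{GL98}, who also found the composition factors of the standard modules. Much less is known about the ways in which simple modules can be glued together. Erdmann and Green~\cite{EG99} described the modules in the blocks whose $q$-Jones quotient is semisimple, and Pinet and Saint-Aubin~\cite{PSA22} obtained the structure of the periodic XXZ chains. More intricate modules occur in lattice models of logarithmic conformal field theories~\cite{GRSV15}. The classification of the finite-dimensional indecomposable modules is raised as an open problem in~\cite{PSA22}. It is also one of the reasons for which Langlois-R\'emillard and Morin-Duchesne~\cite{LRMD23} introduced the finite-dimensional quotients of $\atl_n(\beta)$ that they call uncoiled algebras.\medskip

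We solve this problem over $\C$, in the following sense. For every $n$ and $\beta$, we identify each block with the category of representations of an explicit quiver with relations. We then list the indecomposable modules of every block that is not wild, and we decide exactly which blocks are wild. In a wild block, a list would contain a classification of pairs of matrices up to simultaneous conjugation, so the presentation takes its place.\medskip

The method is to complete the algebra rather than to take a quotient of it. Three central elements are known: the braid transfer matrices $\Fb$ and $\Fbb$, and the full rotation $\Omega^n$. As the twist of a standard module varies, their eigenvalues trace out a curve. The standard modules of a block thus give a union of smooth branches through one point. The functions on suitable subcurves act on the indecomposable projective modules, and a comparison with the Gram determinants shows that they account for all the homomorphisms between these modules.\medskip

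Several earlier ideas enter this picture. Describing a block through modules over a commutative ring goes back to Soergel~\cite{S90}, and our use of determinants is modelled on Jantzen's sum formula~\cite{J79}. The blob algebra, a quotient in which one braid transfer matrix is a scalar, is known to be related to Soergel bimodules for the infinite dihedral group~\cite{LP20,BCH20}, and quivers for dihedral Soergel modules were computed in~\cite{Sa15}. The skein theory of the cylinder is tied to quantum Harish-Chandra bimodules~\cite{BBJ18}, which Vu~\cite{V26} has related to affine Soergel bimodules at roots of unity. These works make it natural that the Lorentz group~\cite{GP68} should appear for generic $q$, and a dihedral pattern at roots of unity. The rings that we attach to plane curves were studied, for a different purpose, in~\cite{BIKR08}. Our proof does not use these connections. Its inputs from the Temperley--Lieb literature are collected in Section~\ref{sec:atl}.

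\paragraph{Main results.}
Let $\beta=-q-q^{-1}$, and let $\ell\in\{1,2,\dots,\infty\}$ be the order of $q^2$. We obtain:
(i)~the Morita type of every block of $\atl_n(\beta)$, in Theorem~\ref{thm:structure};
(ii)~its presentation by a quiver with relations, in Theorem~\ref{thm:quiver};
(iii)~the list of the indecomposable modules of every tame block, in Theorem~\ref{thm:list};
(iv)~the fact that $\atl_n(\beta)$ is tame if and only if $n<\ell$ or $(\ell,n)\in\{(1,1),(1,2),(2,3)\}$, and is otherwise wild, in Theorem~\ref{thm:type};
and (v)~the blocks of the uncoiled affine algebras, in Proposition~\ref{prop:uncoiled}.

\paragraph{Outline.}
In Section~\ref{sec:atl}, we recall the standard modules, the central elements and the results of Graham and Lehrer. Section~\ref{sec:curves} computes the curve attached to each linkage class. The blocks are determined in Section~\ref{sec:blocks} and presented by quivers in Section~\ref{sec:quivers}. We turn to the indecomposable modules in Section~\ref{sec:indec} and to the uncoiled algebras in Section~\ref{sec:uncoiled}. Some remaining questions are discussed in Section~\ref{sec:conclusion}.

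\section{Affine Temperley--Lieb algebras}\label{sec:atl}

In this section, we fix the notation and state the known results that we need. Throughout, $n\ge1$ and $q\in\C^\times$, and a square root $q^{1/2}$ is fixed.

\subsection{Diagrams and standard modules}

Let $\atl(m',m)$ be the vector space spanned by the isotopy classes of non-crossing diagrams on a cylinder, with $m$ nodes at the top and $m'$ at the bottom. Diagrams are multiplied by stacking. A contractible loop is replaced by a factor $\beta$, and non-contractible loops are kept. The affine Temperley--Lieb algebra is $\atl_n(\beta)=\atl(n,n)$, and $\Omega$ denotes the rotation by one node.

It is convenient to let the number of nodes vary. For an integer $N\ge n$ with $N\equiv n \bmod 2$, to be chosen later, we set
\begin{equation}
\A=\bigoplus_{\substack{0\le m,m'\le N\\ m\equiv m'\equiv n\bmod 2}}\atl(m',m),
\qquad\text{so that}\qquad \atl_n(\beta)=\id_n\A\id_n,
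\end{equation}
where $\id_m$ is the identity on $m$ nodes. All the integers that count nodes or through-lines have the parity of $n$. Let $\J_d\subset \A$ be the ideal spanned by the diagrams with at most $d$ through-lines, and define
\begin{equation}
\W_d=(\A/\J_{d-2})\id_d,\qquad \W'_d=\id_d(\A/\J_{d-2}),\qquad O_d=\id_d(\A/\J_{d-2})\id_d .
\end{equation}
For $d>0$ we have $O_d=\C[z^{\pm1}]$, with $z$ the rotation on $d$ nodes. For $d=0$ we have $O_0=\C[\alpha]$, with $\alpha$ a non-contractible loop. The modules $\W_d$ and $\W'_d$ are free over $O_d$, with bases of link states, and $\id_m\W_d$ has rank $\binom{m}{(m-d)/2}$. Multiplication defines a pairing $\langle\ ,\ \rangle:\W'_d\times\W_d\to O_d$. Cutting a diagram into its bottom, middle and top parts gives~\cite{GL98,KX12}
\begin{equation}\label{eq:layer}
\J_d/\J_{d-2}\simeq \W_d\otimes_{O_d}\W'_d,\qquad (w_1\otimes w')\cdot w=w_1\langle w',w\rangle\quad\text{for } w\in \W_d .
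\end{equation}

A \emph{weight} $\lambda$ is a maximal ideal of one of the rings $O_d$, and its \emph{level} is $|\lambda|=d$. We write $\lambda=[d,a]$, where $a=zq^{d/2}$ if $d>0$ and $\alpha=a+a^{-1}$ if $d=0$. We extend this notation to negative $d$ by the rule
\begin{equation}
[-d,a^{-1}]=[d,a].
\end{equation}
The standard module $\W_\lambda$ is the specialisation of $\W_{|\lambda|}$ at $\lambda$. Thus $\id_n\W_\lambda$ is the module denoted by $\W_{n,d,z}$ in~\cite{LRMD23}.

\subsection{Central elements}

The braid transfer matrices $\Fb$ and $\Fbb$ consist of a non-contractible loop passing over, respectively under, all the strands, with the crossings resolved by the Kauffman bracket. The full rotation $\Tb$ is equal to $\Omega^m$ on $m$ nodes, and to the identity for $m=0$. These three elements commute with all diagrams, so they are central in $\A$. They act on $\W_d$ as elements of $O_d$, whose values at $[d,a]$ are
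\begin{equation}\label{eq:central}
\Fb=a+a^{-1},\qquad \Fbb=b+b^{-1},\qquad \Tb=(aq^{-d/2})^d,\qquad\text{where } b=aq^{-d}.
\end{equation}
See~\cite{MDSA13,BGJST18}, \cite[App.~A]{LRMD23} and \cite[Sect.~2]{I26}. In particular, each $O_d$ is finite over the polynomial ring $S_0=\C[\Fb,\Fbb,\Tb]$. By \eqref{eq:layer}, the same is true of $\A$.

\subsection{Links, composition factors and Gram determinants}

We say that there is a \emph{link} $[d,a]\to[d',a]$ if
\begin{equation}\label{eq:link}
d'\equiv d \bmod 2,\qquad |d'|>|d|,\qquad q^{d+d'}=a^2 .
\end{equation}
This condition does not depend on the way in which the first weight is written. For $d\ge 0$, the cases $d'>0$ and $d'<0$ are the two succession rules of Graham and Lehrer, namely conditions (A) and (B) of~\cite[Sect.~2]{PSA22}. We denote by $\le$ the partial order generated by the links. The connected components of the graph of links are the \emph{linkage classes}. A link replaces $b$ by $b^{-1}$ and preserves the three values~\eqref{eq:central}. These values are therefore constant on each linkage class.

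The weight $[0,\mathrm i]=[0,-\mathrm i]$ is called \emph{exceptional} if $\beta=0$.

\begin{Proposition}[\cite{GL98}]\label{prop:GL}
All the weights in this statement have level at most $N$.
\begin{enumerate}[\rm(i)]
\item Each $\W_\lambda$ has a simple head $\Ls_\lambda$, and these are the distinct simple $\A$-modules. We have $\id_n\Ls_\lambda\neq0$ if and only if $|\lambda|\le n$ and $\lambda$ is not exceptional.
\item The multiplicity $[\W_\lambda:\Ls_\mu]$ is $1$ if $\lambda\le\mu$, and $0$ otherwise. If $\lambda\le\nu$, there is an injective homomorphism $\W_\nu\to\W_\lambda$.
\item Up to a unit of $O_d$, the determinant of the pairing $\W'_d\times\W_d\to O_d$ is
\begin{equation}\label{eq:gram}
G_d=\prod_{d<e\le N}\big(z^2+z^{-2}-q^e-q^{-e}\big)^{\operatorname{rank}\W_e},
\end{equation}
where $e\equiv d \bmod 2$, and where $z^2+z^{-2}$ stands for $\alpha^2-2$ if $d=0$.
\end{enumerate}
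\end{Proposition}

Parts (i) and (ii) are Theorems 2.8, 3.4 and 5.1 of~\cite{GL98}, which are reviewed in~\cite{PSA22}. The multiplicities are usually stated for $\atl_N(\beta)$. This detects every simple $\A$-module except the exceptional one, whose multiplicity is read off from $\id_0\W_\lambda$. Formula~\eqref{eq:gram} is the product over $m$ of the Gram determinants on $m$ nodes, computed in~\cite[Sect.~4]{GL98} and~\cite[Sect.~4]{MDSA13}.

We assign a multiplicity to each link $\lambda\to\nu$ with $\lambda=[d,a]$. We set $c(\lambda,\nu)=2$ if $d\neq0$ and $a^2=q^{2d}=1$, and $c(\lambda,\nu)=1$ otherwise. For $\lambda\le\mu$, we then define
\begin{equation}
w(\lambda,\mu)=\sum_{\nu\,:\ \lambda\to\nu\le\mu}c(\lambda,\nu).
\end{equation}

\begin{Lemma}\label{lem:order}
The order of vanishing of $G_{|\lambda|}$ at $\lambda$ is $\sum_{\mu\ge\lambda,\ |\mu|\le N} w(\lambda,\mu)\dim\Ls_\mu$.
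\end{Lemma}
\begin{proof}
Write $\lambda=[d,a]$ with $d\ge0$. The factor indexed by $e$ in \eqref{eq:gram} is $z^{-2}(z^2-q^e)(z^2-q^{-e})$. Its order in the variable $z$ is the number of $d'\in\{e,-e\}$ that satisfy \eqref{eq:link}. The weights $[e,a]$ and $[-e,a]$ coincide exactly when $a^2=1$. In that case, if $d'$ is a solution, then $-d'$ is a solution if and only if $q^{2d}=1$. Moreover, $z$ is a local coordinate at $\lambda$ unless $d=0$ and $a^2=1$, in which case the order in $\alpha$ is half the order in $z$. The order of $G_d$ is therefore $\sum_{\lambda\to\nu}c(\lambda,\nu)\dim\W_\nu$, with $|\nu|\le N$. It remains to substitute $\dim \W_\nu=\sum_{\mu\ge\nu}\dim\Ls_\mu$.
\end{proof}

\section{Linkage classes and their curves}\label{sec:curves}

In this section, we attach a curve singularity to each linkage class and compute it.

\subsection{Branches}

Fix a linkage class $\Lambda$, and let $(F_0,\bar F_0,\gamma)$ be the values of $(\Fb,\Fbb,\Tb)$ on it. The completion of $S_0$ at this point is $\Sh=\C[[\Fb-F_0,\Fbb-\bar F_0,\Tb-\gamma]]$. It contains the element $\theta=\log(\Tb/\gamma)$.

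For $\lambda=[d,a]$, let $R_\lambda$ be the completion of $O_{|d|}$ at $\lambda$, and let $\pi_\lambda$ be a uniformiser. We deform $a$ to $a\mathrm e^t$. Then $R_\lambda=\C[[t]]$, except that $R_\lambda=\C[[t^2]]$ if $d=0$ and $a^2=1$. By \eqref{eq:central}, the homomorphism $\Sh\to R_\lambda$ is given by
\begin{equation}\label{eq:branch}
\Fb\mapsto a\mathrm e^t+a^{-1}\mathrm e^{-t},\qquad \Fbb\mapsto b\mathrm e^t+b^{-1}\mathrm e^{-t},\qquad \theta\mapsto d\,t .
\end{equation}
It is surjective, as we see from $\theta$ if $d\ne0$ and from $\Fb$ if $d=0$. We regard it as a smooth curve germ and call it the \emph{branch} $\lambda$.

By \emph{coordinates} for $\Lambda$, we mean elements of the maximal ideal of $\Sh$ such that every element of $\Sh$ agrees with one power series in them on all the branches of $\Lambda$.

\subsection{Chains and ladders}

\begin{Proposition}\label{prop:classes}
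Every linkage class is of one of the following two kinds.

\smallskip\noindent{\bf Chains.} The weights are labelled $1<2<\cdots$, and any two of them are linked. There are coordinates $x,y$ in which the branch $i$ is the curve $f_i=0$, as follows:
\begin{center}
\begin{tabular}{c|l|l}
\rm type & \rm equations & \rm levels, if the chain is infinite\\\hline
\rm I & $f_i=y-k_ix$,\quad $(k_i)=(0,1,-1,2,-2,\dots)$ & $d,\ 2\ell-d,\ 2\ell+d,\ \dots$\quad $(0<d<\ell)$\\
\rm II & $f_i=(2i-1)^2y-x^2$ & $\ell,\ 3\ell,\ 5\ell,\ \dots$\\
\rm III & $f_1=x$,\quad $f_i=(2i-2)^2y-x^2$ for $i\ge2$ & $0,\ 2\ell,\ 4\ell,\ \dots$
\end{tabular}
\end{center}
A finite chain is of type {\rm I} and has at most two elements.

\smallskip\noindent{\bf Ladders.} The weights are labelled by $j\in\Z$. There is a link $i\to j$ if and only if $i-j$ is odd and $|i|<|j|$, so that $i$ precedes $j$ if and only if $|i|<|j|$. There are coordinates $x,y,h$ in which the branch $j$ is
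\begin{equation}\label{eq:ladder}
(x,y,h)=(t,0,jt)\quad\text{for $j$ even},\qquad (x,y,h)=(0,t,jt)\quad\text{for $j$ odd}.
\end{equation}
For some integers $0<r,s<\ell$, the level of $j$ is $|d_j|$, where $d_j=j\ell+s-r$ for $j$ even and $d_j=(j+1)\ell-s-r$ for $j$ odd.

\smallskip
If $\ell=\infty$, all the classes are finite chains. If $\ell<\infty$, all the listed infinite classes occur, subject only to their levels having the parity of $n$.
\end{Proposition}

\begin{proof}
If $a^2$ is not an even power of $q$, no link starts or ends at $[d,a]$. Any class with one element is a chain of type I: take $y=0$, and let $x$ map to a uniformiser.

Otherwise, $a^2=q^{-2r}$ with $0\le r<\ell$. (For $\ell=\infty$, we first replace $[d,a]$ by $[-d,a^{-1}]$ if needed.) We keep $a$ fixed and give the label $p\in\Z$ to the weight $[p-r,a]$. Then $b^2=q^{-2p}$, and
\begin{equation}
p\to p'\quad\Longleftrightarrow\quad p+p'\in2\ell\Z\ \text{ and }\ |p'-r|>|p-r|,
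\end{equation}
where $2\ell\Z=\{0\}$ for $\ell=\infty$. Two different labels give the same weight exactly when $r=0$ and $p'=-p$.

If $a^2\neq1$, inverting the first series in \eqref{eq:branch} gives a power series $\xi$ in $\Fb-F_0$ that is equal to $t$ on every branch. If $a^2=1$, we obtain instead a power series $\rho$ equal to $t^2$. In both cases, $\Fb$ is in turn a power series in this new element. The same remarks apply to $\Fbb$ and $b$.

\medskip\noindent{\bf The case $\ell=\infty$.} The class is $\{p,-p\}$, and it has two weights exactly when $pr\ne0$. Write them as $[d_1,a]<[d_2,a]$, and set
\begin{equation}\label{eq:typeI}
x=\xi,\qquad y=\frac{\theta-d_1x}{d_2-d_1}.
\end{equation}
The branches are $y=0$ and $y=x$. The power series in $x,y$ give all the pairs in $\C[[t]]^2$ with equal constant terms, so $x,y$ are coordinates.

\medskip\noindent{\bf The case $\ell<\infty$, with exactly one of $r,p$ in $\ell\Z$.} If $r\ne0$, the class is $p+2\ell\Z$. If $r=0$, it is $\pm p+2\ell\Z$ modulo sign, so it is again labelled by $p+2\ell\Z$. In both cases, any two weights are linked and $b$ is the same for all the labels. The integers $d=p-r$ run over a coset of $2\ell\Z$ that does not meet $\ell\Z$. Listed by increasing absolute value, they are $d_i=d_1+k_i(d_2-d_1)$. Exactly one of $a^2$ and $b^2$ differs from $1$. The corresponding braid transfer matrix provides an element $x$ equal to $t$ on all the branches, and the other one is then a power series in $x$. Defining $y$ as in \eqref{eq:typeI}, we obtain type I.

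\medskip\noindent{\bf The case $\ell<\infty$, with $r=0$ and $p\in\ell\Z$.} The class is labelled by the integers $d\ge0$ in $\ell+2\ell\Z$ or in $2\ell\Z$, and any two weights are linked. Here $b$ is constant and $a^2=b^2=1$. The coordinates $x=\theta/\ell$ and $y=\rho$ give types II and III respectively.

\medskip\noindent{\bf The case $\ell<\infty$, with $r,p\notin\ell\Z$.} The set $\pm p+2\ell\Z$ has one point $p_j$ in each interval $(j\ell,(j+1)\ell)$. With $s=p_0$, we have $p_j-r=d_j$. The sum $p_i+p_j$ lies in $2\ell\Z$ if and only if $i-j$ is odd. The points $p_i$ and $p_j$ are then mirror images with respect to $(i+j+1)\ell/2$, and the one closer to $r$ is the one whose index has the smaller absolute value. This gives the links. The value of $b$ at $p_j$ is $b_0^{(-1)^j}$ with $b_0^2\ne1$, so $\Fbb$ provides an element $\eta$ equal to $(-1)^jt$ on the branch $j$. The coordinates
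\begin{equation}\label{eq:ladder.coord}
x=\frac{\xi+\eta}2,\qquad y=\frac{\xi-\eta}2,\qquad h=\frac{\theta-(s-r)x-(\ell-s-r)y}{\ell}
\end{equation}
satisfy \eqref{eq:ladder}.
\end{proof}

The exceptional weight is the element $0$ of the ladder with $\ell=2$ and $r=s=1$. From now on, we write
\begin{equation}
S=\C[[x,y]]\quad\text{for a chain},\qquad S=\C[[x,y,h]]/(xy)\quad\text{for a ladder}.
\end{equation}
The rings $S$ and $\Sh$ have the same image in $\prod_{\lambda\in\Lambda}R_\lambda$. For $\mu\in\Lambda$, we set $[\mu]=\{\lambda\,|\,\lambda\le\mu\}$.

\subsection{A triangular family of functions}

For each pair of weights in which $j$ covers $i$, we define an element $g_{ij}\in S$. In a chain, we set $g_{i,i+1}=f_{i+1}$. In a ladder, we write $x_j=x$ for $j$ even and $x_j=y$ for $j$ odd. For $|j|=|i|+1$, we then set
\begin{equation}
g_{ij}=h-jx_j+ix_i\quad\text{if } i\ne0,\qquad g_{0j}=x .
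\end{equation}
For $\lambda\le\mu$, we let $g_{\lambda\mu}$ be the product of these elements along some saturated path from $\lambda$ to $\mu$ in the poset, with $g_{\mu\mu}=1$.

\begin{Lemma}\label{lem:g}
The function $g_{\lambda\mu}$ vanishes on the branches in $[\mu]\setminus[\lambda]$, and its valuation on the branch $\lambda$ is $w(\lambda,\mu)$.
\end{Lemma}
\begin{proof}
In a chain, $g_{ij}=f_{i+1}\cdots f_j$, so the first claim is clear. For $k>i$, the valuation of $f_k$ on the branch $i$ is $1$ in type I, and also for $i=1$ in type III. It is $2$ in the remaining cases. It is thus always equal to $c(i,k)$.

In a ladder, suppose that $j$ covers $i$. Then $[j]\setminus[i]$ is $\{j,-i\}$ if $i\ne0$ and $\{j\}$ if $i=0$, and $g_{ij}$ vanishes on these branches. This implies the first claim. Let $\lambda=k$ and $\mu=k'$, and set $D=|k'|-|k|$. On the branch $k$, each of the $D$ factors $g_{ij}$ is equal to $(k-j)t$, to $(k+i)t$ with $k+i\neq0$, or to $t$. The valuation is therefore $D$. On the other hand, all the links have multiplicity one. The weights $\nu$ with $\lambda\to\nu\le\mu$ are the two weights of each absolute value $|k|+1,|k|+3,\dots$ smaller than $|k'|$, together with $\mu$ itself if $D$ is odd. There are $D$ of them.
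\end{proof}

\section{The structure of the blocks}\label{sec:blocks}

In this section, we show that a block can be reconstructed from its curve.

\subsection{The algebras $\B(I)$}

For $\nu\in\Lambda$, let $Z_\nu$ be the image of $S$ in $\prod_{\lambda\le\nu}R_\lambda$. This is the coordinate ring of the union of the branches in $[\nu]$. We define
\begin{equation}
H_{\mu\nu}=\{f\in Z_\nu\,|\,f_\lambda=0\text{ for all }\lambda\in[\nu]\setminus[\mu]\},\qquad
\B(I)=\bigoplus_{\mu,\nu\in I}H_{\mu\nu},
\end{equation}
for a finite set $I\subset\Lambda$. The product $H_{\mu\nu}\times H_{\nu\kappa}\to H_{\mu\kappa}$ is computed branch by branch, or equivalently by multiplying representatives in $S$. Because the branches are distinct, $H_{\mu\nu}=\Hom_S(Z_\mu,Z_\nu)$. Hence $\B(I)$ is the endomorphism ring of $\bigoplus_{\mu\in I}Z_\mu$, with maps composed from left to right.

We write $\Lambda_n$ for the set of weights in $\Lambda$ that have level at most $n$ and are not exceptional.

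\begin{Theorem}\label{thm:structure}
Let $n\ge1$ and $\beta\in\C$. The category of finite-dimensional $\atl_n(\beta)$-modules is the direct sum of blocks indexed by the linkage classes $\Lambda$ with $\Lambda_n\ne\emptyset$. The block indexed by $\Lambda$ is equivalent to the category of finite-dimensional $\B(\Lambda_n)$-modules.
\end{Theorem}

The rest of this section is devoted to the proof. By Proposition~\ref{prop:classes}, there is a weight $\omega\in\Lambda$ with $\Lambda_n\subset[\omega]$. We choose $N\ge\max(n,|\omega|)$, and we only consider weights of level at most $N$.

\subsection{The completed algebra}

Set $\Ah=\Sh\otimes_{S_0}\A$ and $\Jh_d=\Sh\otimes_{S_0}\J_d$. The finite-dimensional modules over $\id_n\Ah\id_n$ are those over $\atl_n(\beta)$ on which the central elements have the generalised eigenvalues $(F_0,\bar F_0,\gamma)$. The algebra $\Ah$ is finite over the complete local ring $\Sh$, so it is semiperfect. Its simple modules are the $\Ls_\lambda$ for which $\lambda$ lies over the point $(F_0,\bar F_0,\gamma)$. These weights may form several linkage classes. For each of them, we choose a primitive idempotent $\eps_\lambda$ with $\eps_\lambda\Ls_\lambda\neq0$, in such a way that these idempotents are orthogonal.

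Let $\Delta_\lambda=\W_d\otimes_{O_d}R_\lambda$ and $\Delta'_\lambda=R_\lambda\otimes_{O_d}\W'_d$, where $d=|\lambda|$. Completion is exact, so \eqref{eq:layer} gives
\begin{equation}\label{eq:layer.hat}
\Jh_d/\Jh_{d-2}\simeq\prod_{|\lambda|=d}\Delta_\lambda\otimes_{R_\lambda}\Delta'_\lambda .
\end{equation}
Since $G_d\ne0$, the factor indexed by $\lambda$ acts faithfully on $\Delta_\lambda$. It acts by zero on every other $\Delta_\kappa$ with $|\kappa|\ge d$. It follows that
\begin{equation}\label{eq:faithful}
\Jh_d=\{f\in\Ah\,|\,f\Delta_\kappa=0\text{ whenever }|\kappa|>d\},
\end{equation}
and that $\Ah$ acts faithfully on the sum of the $\Delta_\kappa$.

By Proposition~\ref{prop:GL}(ii), the free $R_\lambda$-module $\eps_\nu\Delta_\lambda$ has rank one if $\lambda\le\nu$, and is zero otherwise. We choose a generator $\varphi_{\lambda\nu}$ in the first case. An element $f\in\eps_\mu\Ah\eps_\nu$ is then determined by its components $f_\lambda\in R_\lambda$, defined by
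\begin{equation}\label{eq:components}
f\varphi_{\lambda\nu}=f_\lambda\,\varphi_{\lambda\mu},\qquad\lambda\in[\mu]\cap[\nu].
\end{equation}
We set $f_\lambda=0$ for all other $\lambda$. Products are computed component by component. In particular, $\eps_\mu\Ah\eps_\nu=0$ if $\mu$ and $\nu$ lie in different linkage classes. For $\nu\in\Lambda$, the central elements give an inclusion $Z_\nu\subset\eps_\nu\Ah\eps_\nu$.

\subsection{Leading coefficients}

For any idempotent $\eps$, the module $\Delta'_\lambda\eps$ is orthogonal to $(1-\eps)\Delta_\lambda$, so it pairs non-degenerately with $\eps\Delta_\lambda$. For $\lambda\le\nu$, the module $\Delta'_\lambda\eps_\nu$ thus has rank one. We let $\varphi'_{\lambda\nu}$ be a generator, and we define $v(\lambda,\nu)$ to be the valuation of $\langle\varphi'_{\lambda\nu},\varphi_{\lambda\nu}\rangle$.

Fix a total order $\lhd$ on $\Lambda$ that refines the order by levels. It then also refines $\le$. For an $S$-submodule $X$ of $\prod_\kappa R_\kappa$, we define the ideal
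\begin{equation}
\lead_\lambda(X)=\{f_\lambda\,|\,f\in X,\ f_\kappa=0\text{ for all }\kappa\rhd\lambda\}\subset R_\lambda .
\end{equation}
Subtracting leading terms one at a time shows that
\begin{equation}\label{eq:compare}
X\subset Y\ \text{ and }\ \lead_\lambda(X)=\lead_\lambda(Y)\text{ for all }\lambda\quad\Longrightarrow\quad X=Y .
\end{equation}

\begin{Lemma}\label{lem:lead}
For $\lambda\le\mu,\nu$, we have $\lead_\lambda(\eps_\mu\Ah\eps_\nu)=\pi_\lambda^{v(\lambda,\nu)}R_\lambda$.
\end{Lemma}
\begin{proof}
Let $f\in\eps_\mu\Ah\eps_\nu$ satisfy $f_\kappa=0$ for $\kappa\rhd\lambda$. By \eqref{eq:faithful}, it lies in $\Jh_{|\lambda|}$. It therefore acts on $\Delta_\lambda$ as an $R_\lambda$-multiple of $\varphi_{\lambda\mu}\otimes\varphi'_{\lambda\nu}$. By \eqref{eq:layer}, $f_\lambda$ is a multiple of $\langle\varphi'_{\lambda\nu},\varphi_{\lambda\nu}\rangle$. Conversely, every $R_\lambda$-multiple of $\varphi_{\lambda\mu}\otimes\varphi'_{\lambda\nu}$ lifts to $\eps_\mu\Jh_{|\lambda|}\eps_\nu$, and the lift has zero components at all $\kappa\rhd\lambda$.
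\end{proof}

\begin{Lemma}\label{lem:end}
For $\lambda\le\nu$ in $\Lambda$, we have $v(\lambda,\nu)=w(\lambda,\nu)$. Moreover, $\eps_\nu\Ah\eps_\nu=Z_\nu$.
\end{Lemma}
\begin{proof}
By Lemmas~\ref{lem:g} and~\ref{lem:lead},
\begin{equation}\label{eq:squeeze}
\pi_\lambda^{w(\lambda,\nu)}R_\lambda\subset\lead_\lambda(Z_\nu)\subset\lead_\lambda(\eps_\nu\Ah\eps_\nu)=\pi_\lambda^{v(\lambda,\nu)}R_\lambda ,
\end{equation}
so $v(\lambda,\nu)\le w(\lambda,\nu)$. Now write the unit of $\Ah$ as a sum of orthogonal primitive idempotents. Exactly $\dim\Ls_\nu$ of them are conjugate to $\eps_\nu$. In bases adapted to this decomposition, the pairing $\Delta'_\lambda\times\Delta_\lambda\to R_\lambda$ is diagonal. Comparing its determinant with Lemma~\ref{lem:order}, we find
\begin{equation}
\sum_{\nu\ge\lambda}v(\lambda,\nu)\dim\Ls_\nu=\sum_{\nu\ge\lambda}w(\lambda,\nu)\dim\Ls_\nu .
\end{equation}
Hence $v(\lambda,\nu)=w(\lambda,\nu)$ for every $\nu$. The inclusions in \eqref{eq:squeeze} are then equalities, and the last claim follows from \eqref{eq:compare}.
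\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

We first determine $\eps_\omega\Ah\eps_\nu$ for $\nu\le\omega$. Let $\lambda\le\nu$. By Proposition~\ref{prop:GL}, $\W_\lambda$ contains a copy of $\W_\nu$. This submodule is generated by $\eps_\nu\W_\nu$ and has $\Ls_\omega$ as a composition factor. It follows that $\eps_\omega\Ah\eps_\nu\W_\lambda\neq0$. In other words, the elements $f\in\eps_\omega\Ah\eps_\nu$ for which $f_\lambda$ is not a unit form a proper subspace.

A complex vector space is not a finite union of proper subspaces. There is thus an element $u_\nu\in\eps_\omega\Ah\eps_\nu$ whose components at all $\lambda\le\nu$ are units, and we take $u_\omega=\eps_\omega$. We rescale the generators $\varphi_{\lambda\nu}$, for $\nu<\omega$, so that all these components are equal to $1$. Then $Z_\nu=u_\nu Z_\nu\subset\eps_\omega\Ah\eps_\nu$. By Lemmas~\ref{lem:lead} and~\ref{lem:end}, the two sides have the same leading ideals. Hence
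\begin{equation}
\eps_\omega\Ah\eps_\nu=Z_\nu .
\end{equation}

Next, let $\mu,\nu\le\omega$ and $f\in\eps_\mu\Ah\eps_\nu$. The element $u_\mu f$ lies in $\eps_\omega\Ah\eps_\nu=Z_\nu$. It has the same components as $f$, and these vanish outside $[\mu]$. This shows that $\eps_\mu\Ah\eps_\nu\subset H_{\mu\nu}$. For $\lambda\le\mu,\nu$, we also have
\begin{equation}\label{eq:leadH}
\lead_\lambda(H_{\mu\nu})\subset\lead_\lambda(Z_\nu)=\pi_\lambda^{w(\lambda,\nu)}R_\lambda=\lead_\lambda(\eps_\mu\Ah\eps_\nu).
\end{equation}
By \eqref{eq:compare}, we conclude that $\eps_\mu\Ah\eps_\nu=H_{\mu\nu}$. These identifications respect products, as both products are computed component by component.

Finally, $\id_n\Ah\id_n$ is Morita equivalent to $\eps\Ah\eps$, where $\eps$ is the sum of the $\eps_\lambda$ with $\id_n\Ls_\lambda\ne0$. This algebra is a direct product over the linkage classes. By Proposition~\ref{prop:GL}(i), the factor indexed by $\Lambda$ is $\B(\Lambda_n)$. It cannot be split further: the class has a least element, so no $H_{\mu\nu}$ is zero. This ends the proof.\hfill$\square$

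\section{Quivers and relations}\label{sec:quivers}

In this section, we present the algebras $\B(I)$ by generators and relations. We assume that $I$ is a finite subset of $\Lambda$ that is closed downwards. This covers every $\Lambda_n$, except in the class that contains the exceptional weight. In that case, $\B(\Lambda_n)$ is the corner $(1-\eps_0)\B(I)(1-\eps_0)$ with $I=\{-n/2,\dots,n/2\}$.

Consider the quiver with vertex set $I$ and with two arrows $\up_{ji}:i\to j$ and $\dn_{ij}:j\to i$ whenever $j$ covers $i$. Paths are composed from right to left, and $\eps_i$ is the trivial path at $i$.

\begin{Theorem}\label{thm:quiver}
The algebra $\B(I)$ is the path algebra of this quiver over the central ring $S$, modulo the relations
\begin{equation}\label{eq:R1}
\up_{ji}\dn_{ij}=g_{ij}\,\eps_j,\qquad \dn_{ij}\up_{ji}=g_{ij}\,\eps_i,
\end{equation}
together with the following ones. For a chain, the only further relation is $f_1\eps_1=0$. For a ladder, the further relations are
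\begin{subequations}
\begin{gather}
y\,\eps_0=h\,\eps_0=0,\qquad (h-jy)\,\eps_j=0\quad\text{for }j=\pm1,\label{eq:R0}\\[0.1cm]
\up_{kj}\up_{ji}=\up_{k,-j}\up_{-j,i},\qquad \dn_{ij}\dn_{jk}=\dn_{i,-j}\dn_{-j,k},\label{eq:R2}\\[0.1cm]
\dn_{jk}\up_{k,-j}=
\begin{cases}
-k\,\up_{j0}\dn_{0,-j}&|j|=1,\\[0.1cm]
\displaystyle\sum_{i=\pm(|j|-1)}\frac{i-k}{2i}\,\up_{ji}\dn_{i,-j}&|j|\ge2,
\end{cases}\label{eq:R3}
\end{gather}
\end{subequations}
where $|k|=|j|+1=|i|+2$ in the last two lines, and all the indices lie in $I$.
\end{Theorem}

A module in the block is thus a family of finite-dimensional vector spaces $M_i$ with linear maps $\up_{ji}$ and $\dn_{ij}$ and with commuting nilpotent operators $x,y$ (and $h$, with $xy=0$, for a ladder). The operators commute with the maps, and the above relations hold. The parameters $q$ and $n$ enter only through the type of the class and the set $I$.

\begin{proof}
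We send $\up_{ji}$ to $1\in Z_i=H_{ji}$ and $\dn_{ij}$ to $g_{ij}\in H_{ij}$. The relations \eqref{eq:R1}, \eqref{eq:R0} and $f_1\eps_1=0$ clearly hold, and so does the first relation in \eqref{eq:R2}. For the second one, we use $xy=0$ to find
\begin{equation}
g_{ij}\,g_{jk}=\begin{cases}(h+ix_i)(h-kx_i)-j^2x_j^2&i\neq0,\\ x(h-kx)&i=0,\end{cases}
\end{equation}
which is invariant under $j\mapsto-j$. For $|j|\ge2$, the relation \eqref{eq:R3} is the identity $g_{jk}=\sum_i\frac{i-k}{2i}\,g_{i,-j}$ between linear forms. For $|j|=1$, it holds because $g_{jk}=(h+jy)-kx$ and $h+jy=0$ in $Z_{-j}$. We thus have a homomorphism from the presented algebra to $\B(I)$.

The relations \eqref{eq:R1} and \eqref{eq:R3} either remove or lower any peak of a path. Every path from $\nu$ to $\mu$ is therefore an $S$-linear combination of paths that first descend and then ascend. By \eqref{eq:R2}, such a path depends only on its lowest vertex $\lambda\in[\mu]\cap[\nu]$, and we denote it by $p_\lambda$. Its image in $H_{\mu\nu}$ is $g_{\lambda\nu}$. By Lemma~\ref{lem:g} and \eqref{eq:leadH}, these images generate all the leading ideals of $H_{\mu\nu}$. Surjectivity follows from \eqref{eq:compare}.

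To prove injectivity, let $\mathfrak p_\lambda\subset S$ be the ideal of the branch $\lambda$. In a chain, $\mathfrak p_i=(f_i)$. In a ladder, $\mathfrak p_0=(y,h)$ and $\mathfrak p_j=(g_{0j},h-jy)$ for $j=\pm1$, while $\mathfrak p_j=(g_{ij},g_{-i,j})$ for $|j|=|i|+1\ge2$. In every case, the relations express the elements of $\mathfrak p_\lambda\eps_\lambda$ through paths that visit a lower vertex, so
\begin{equation}
\mathfrak p_\lambda\, p_\lambda\subset\sum_{\kappa<\lambda}S\,p_\kappa .
\end{equation}
Working downwards, we can then write any combination of paths from $\nu$ to $\mu$ as $\sum_\lambda s_\lambda p_\lambda$, where each $s_\lambda$ is either zero or outside $\mathfrak p_\lambda$. Suppose that some $s_\lambda$ is non-zero, and take the largest such $\lambda$ for the order $\lhd$. By Lemma~\ref{lem:g}, the image of this element is non-zero on the branch $\lambda$.
\end{proof}

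\section{Indecomposable modules}\label{sec:indec}

In this section, we list the indecomposable modules of the tame blocks and show that all the other blocks are wild. An algebra is \emph{tame} if its indecomposable modules of each dimension fall into finitely many one-parameter families. It is \emph{wild} if it has a finite-dimensional quotient of wild representation type.

We say that a block is \emph{primary} if $|\Lambda_n|=1$. We say that it is \emph{nodal} if $|\Lambda_n|=2$, and $\Lambda$ is neither a chain of type II nor the class of the exceptional weight.

\subsection{The tame blocks}

For a primary block, $\B(\Lambda_n)=R_\lambda$ is a power series ring in one variable. For a nodal block, we label the two weights as $1<2$. Their branches are smooth and transverse, so $Z_2=\C[[f_1,f_2]]/(f_1f_2)$, where $f_i$ is an equation of the branch $i$. The algebra $\B(\Lambda_n)$ is then the same as for a chain of type I with two weights. We apply Theorem~\ref{thm:quiver}, set $\xs=f_1\eps_2$, and eliminate $f_2=\dn\up+\up\dn$. A module in the block then consists of linear maps
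\begin{equation}\label{eq:GP}
\up:M_1\to M_2,\qquad\dn:M_2\to M_1,\qquad \xs:M_2\to M_2,\qquad\text{with}\quad \xs\up=0,\quad\dn\xs=0,
\end{equation}
such that $\xs$ and $\up\dn$ are nilpotent. This is the problem solved by Gelfand and Ponomarev~\cite{GP68} for the singular Harish-Chandra modules of the Lorentz group. Its solutions are the following.

\paragraph{Strings.}
Let $\sigma=\sigma_1\cdots\sigma_k$ be a word in two letters $X$ and $Y$, with $k\ge0$, and let $\delta_-,\delta_+\in\{0,1\}$. The space $M_2$ has the basis $v_0,\dots,v_k$. The space $M_1$ has a basis vector $v'_i$ for each $i$ with $\sigma_i=Y$, a further one $v'_0$ if $\delta_-=1$, and a further one $v'_{k+1}$ if $\delta_+=1$. We set
\begin{equation}\label{eq:string}
\xs\, v_{i-1}=v_i\quad\text{if }\sigma_i=X,\qquad\qquad \dn\, v_i=v'_i,\qquad \up\, v'_i=v_{i-1},
\end{equation}
where the last two rules apply whenever both vectors exist. All the other images of basis vectors are zero. This defines the module $M(\sigma,\delta_-,\delta_+)$.

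\paragraph{Bands.}
Let $\sigma$ be a word of length $k$ that contains both letters and is not a power of a shorter word. Let $m\ge1$ and $\zeta\in\C^\times$. We use \eqref{eq:string} with the indices taken modulo $k$, and replace each basis vector by a copy of $\C^m$. The maps in \eqref{eq:string} are identities, except that the map attached to one letter $X$ is the Jordan block of size $m$ and eigenvalue $\zeta$. This defines the module $M^\circ(\sigma,m,\zeta)$.

\begin{Theorem}\label{thm:list}
The following lists contain each finite-dimensional indecomposable module of the block exactly once, up to isomorphism.
\begin{enumerate}[\rm(i)]
\item For a primary block with weight $\lambda$: the modules $\id_n\Delta_\lambda/\pi_\lambda^m\id_n\Delta_\lambda$ with $m\ge1$.
\item For a nodal block: the simple module with $(M_1,M_2)=(\C,0)$, the strings $M(\sigma,\delta_-,\delta_+)$, and the bands $M^\circ(\sigma,m,\zeta)$ with $\sigma$ taken up to cyclic permutation.
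\end{enumerate}
\end{Theorem}
\begin{proof}
In case (i), the equivalence sends $\id_n\Delta_\lambda$ to $\eps_\lambda\Delta_\lambda\simeq R_\lambda$, and the claim is the Jordan normal form.

In case (ii), every module is annihilated by all sufficiently long paths. By \eqref{eq:GP}, it is therefore a module over a finite-dimensional string algebra. The indecomposable modules of such an algebra are the string and band modules, and the only isomorphisms between them come from reversing a walk or rotating a band~\cite{GP68,BR87}. Here the relations \eqref{eq:GP} force all the letters $\xs$ of a walk to point in one direction, and all the letters $\up$ and $\dn$ to point in the other. Requiring the first direction to be from left to right removes the freedom of reversal. A walk that visits the vertex $2$ is then a word in $X=\xs$ and $Y=\up\dn$, possibly with a single extra arrow at either end. This gives the stated list.
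\end{proof}

The modules in (i) are the standard modules in which $z$, or $\alpha$ for $d=0$, is replaced by a Jordan block of size $m$. In (ii), the $\atl_n(\beta)$-module attached to $M$ is $\id_n\Ah(\eps_1+\eps_2)\otimes_{\B(\Lambda_n)}M$. If the two weights have levels $d<e$, its dimension is
\begin{equation}
\bigg[\binom{n}{\frac{n-d}2}-\binom{n}{\frac{n-e}2}\bigg]\dim M_1+\binom{n}{\frac{n-e}2}\dim M_2 .
\end{equation}
For example, the reducible standard module of the block is $M(\emptyset,0,1)$.

\subsection{The wild blocks}

We use three classical facts about finite-dimensional algebras; see~\cite{D72,R75} and~\cite[Ch.~I]{E90}. First, $\C[x,y]/(y^2,x^2y,x^3)$ is wild. Second, an algebra is wild if its separated quiver has a component that is neither a Dynkin nor a Euclidean diagram. Third, an algebra is wild if one of its corners is wild.

The third fact also holds for $\B=\B(\Lambda_n)$. Indeed, if $\mathfrak m$ is the maximal ideal of $S$, any finite-dimensional quotient of a corner $\eps\B\eps$ is a quotient of $\eps(\B/\mathfrak m^k\B)\eps$ for some $k$.

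\begin{Proposition}\label{prop:wild}
A block that is neither primary nor nodal is wild.
\end{Proposition}
\begin{proof}
For a chain with at least three weights, we use the corner $Z_3=S/(f_1f_2f_3)$, where $f_1f_2f_3\in\mathfrak m^3$. For a chain of type II with two weights, we use $Z_2=S/(f_1f_2)$, where $f_1f_2\equiv9y^2\bmod\mathfrak m^3$. Both rings surject onto $S/(\mathfrak m^3+(y^2))=\C[x,y]/(y^2,x^2y,x^3)$.

In the remaining cases, $\Lambda$ is a ladder and $\Lambda_n$ contains both $1$ and $-1$. We use the corner $\B(\{1,-1\})$. For $j=\pm1$, we have
\begin{equation}
H_{jj}=Z_j\simeq\C[[x,y]]/(xy),\qquad H_{-j,j}=xZ_j,\qquad H_{j,-j}H_{-j,j}=x^2Z_j\subset\mathfrak m^2Z_j .
\end{equation}
The quotient of this corner by the square of its radical thus has two loops at each vertex and one arrow in each direction. Its separated quiver has a component that strictly contains a double arrow, so it is wild.
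\end{proof}

\subsection{The representation type}

\begin{Theorem}\label{thm:type}
Let $n\ge1$. If $n<\ell$ or $(\ell,n)\in\{(1,1),(1,2),(2,3)\}$, then $\atl_n(\beta)$ is tame, and Theorem~\ref{thm:list} lists all its finite-dimensional indecomposable modules. In all the other cases, $\atl_n(\beta)$ is wild.
\end{Theorem}
\begin{proof}
If $\ell=\infty$, every block is primary or nodal by Proposition~\ref{prop:classes}. For finite $\ell$, the same proposition and Proposition~\ref{prop:wild} show that an infinite class gives a wild block exactly in the following cases:
\begin{center}
\begin{tabular}{l|l|l}
class & parity of $n$ & wild if and only if\\\hline
ladder, $0<r,s<\ell$ & $r+s$ & $n\ge\max(r+s,\,2\ell-r-s)$\\
chain I, $0<d<\ell$ & $d$ & $n\ge2\ell+d$\\
chain II & $\ell$ & $n\ge3\ell$\\
chain III & even & $n\ge4\ell$
\end{tabular}
\end{center}
None of these conditions holds for $n<\ell$. For $n\ge\ell\ge3$, we can choose $r+s\in\{\ell,\ell+1\}$ with the parity of $n$, and the corresponding ladder is wild. For $\ell=2$ and $n$ even, the ladder with $r=s=1$ is wild. For $\ell=2$ and $n$ odd, the only infinite classes are of type I with $d=1$, and they are wild if and only if $n\ge5$. For $\ell=1$, the only infinite classes are of types II and III. They are wild for odd $n\ge3$ and for even $n\ge4$ respectively.

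Suppose now that no block is wild. By \eqref{eq:link}, there are finitely many nodal blocks, and each of them has finitely many strings and families of bands in each dimension. The modules in the primary blocks form one family for each level and each size of Jordan block. The algebra is therefore tame.
\end{proof}

For instance, $\atl_n(\beta)$ is wild from $n=3$ onwards at the percolation point $\beta=1$, and from $n=4$ onwards at the Ising point $\beta=\sqrt2$.

\section{Blocks of the uncoiled affine algebras}\label{sec:uncoiled}

In this section, we apply our results to the three uncoiled affine algebras of~\cite{LRMD23}. For $n$ odd, $\uatl_n(\beta,\gamma)$ is the quotient of $\atl_n(\beta)$ by the relation $\Tb=\gamma$. For $n$ even, let $E=e_0e_2\cdots e_{n-2}$, where the $e_j$ are the usual generators. This element generates the ideal of diagrams without through-lines~\cite[Sect.~3.1]{LRMD23}. The algebra $\uatl^{(1)}_n(\beta,\alpha_0)$ is the quotient by $\Tb=1$ and $E\Omega E=\alpha_0E$, and we set $\gamma=1$ in this case. The algebra $\uatl^{(2)}_n(\beta,\gamma)$ is the quotient by $\Tb=\gamma$ and $E=0$.

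For a linkage class $\Lambda$, we write $\B=\B(\Lambda_n)$. We let $\mathsf K\subset\B$ be the ideal of the elements that vanish on all the branches of positive level. It is zero unless $\Lambda$ contains a weight of level $0$.

\begin{Proposition}\label{prop:uncoiled}
The algebras $\uatl_n(\beta,\gamma)$, $\uatl^{(1)}_n(\beta,\alpha_0)$ and $\uatl^{(2)}_n(\beta,\gamma)$ are Morita equivalent to the products, over the linkage classes on which $\Tb$ takes the value $\gamma$, of the algebras
\begin{equation}
\B/\theta\B,\qquad \B/\big(\theta\B+(\Fb-\alpha_0)\mathsf K\big)\qquad\text{and}\qquad \B/(\theta\B+\mathsf K)
\end{equation}
respectively.
\end{Proposition}
\begin{proof}
On these classes, $\Tb-\gamma$ is a unit times $\theta$, and on the other classes it is invertible. By \eqref{eq:faithful}, the ideal generated by $E$ corresponds to $\mathsf K$ under the equivalence of Theorem~\ref{thm:structure}. Finally, $E\Omega E=\Fb E$, because both sides are equal to the diagram $E$ with one non-contractible loop inserted.
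\end{proof}

Equations \eqref{eq:typeI} and \eqref{eq:ladder.coord}, and $\theta=\ell x$ in types II and III, express $\theta$ in our coordinates. When $\mathsf K=0$, an uncoiled block with more than one weight is thus obtained by adding one linear relation to Theorem~\ref{thm:quiver}.

\begin{Corollary}\label{cor:uncoiled}
For $n<\ell$, the uncoiled affine algebras have finite representation type. Each of their blocks has either one or five indecomposable modules.
\end{Corollary}
\begin{proof}
A primary block of $\atl_n(\beta)$ contributes $\C$ or $0$. In a nodal block with weights $[d_1,a]<[d_2,a]$, we can choose $f_2=(t,0)$ and $f_1=(0,t)$ in $Z_2$, so that $\theta=d_1f_2+d_2f_1$. If $d_1\ne0$, the relation $\theta=0$ gives $\dn\up=0$ and $\xs=-(d_1/d_2)\,\up\dn$. If $d_1=0$, it gives $\xs=0$, and $\mathsf K$ is generated by $\eps_1$. The second relation then imposes $\dn\up=0$ if the algebra is $\uatl^{(1)}_n(\beta,\alpha_0)$ with $\alpha_0=F_0$, and $\eps_1=0$ otherwise. The quotient is therefore either $\C$ or the algebra generated by $\up$ and $\dn$ with $\dn\up=0$. The latter is a Nakayama algebra of dimension five, so it has five indecomposable modules.
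\end{proof}

The uncoiled algebras thus detect at most five of the infinitely many indecomposable modules of a nodal block. For $n$ odd, it is suggested in~\cite[Sect.~7]{LRMD23} to approach the others through the quotients by $\Omega^{kn}=\gamma$, with $k\to\infty$. These quotients give no further indecomposable modules. Indeed, $\Tb$ is central and the polynomial $X^k-\gamma$ has simple roots, so the quotient is the direct product of the algebras $\uatl_n(\beta,\gamma')$ with $\gamma'^k=\gamma$. The missing modules are those on which $\Omega^n$ is not diagonalisable.

\section{Conclusion}\label{sec:conclusion}

In this paper, we described all the finite-dimensional complex modules of $\atl_n(\beta)$. Each block is the module category of an endomorphism ring over a union of lines or parabolas, and has the presentation given in Theorem~\ref{thm:quiver}. A block is tame when its curve is smooth or has an ordinary double point, and its indecomposable modules are then those of Theorem~\ref{thm:list}. All the other blocks are wild.\medskip

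Three related questions are not settled here. The first concerns the periodic subalgebra generated by the $e_j$, over which all the standard modules with $n$ defects become isomorphic, so that several of our blocks are glued together. The second is the representation type of the uncoiled algebras for $n\ge\ell$, for which Proposition~\ref{prop:uncoiled} provides explicit matrix problems. The third is the case of positive characteristic, where the decomposition numbers change and the relation $\theta=d\,t$ is no longer available to separate the branches.

\end{document}
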